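\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{conclusion}[proposition]{Conclusion}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\dR}{\mathscr R}
\newcommand{\fF}{\mathfrak F}
\newcommand{\mP}{\mathsf P}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\prf}{perf}

\title[One exact sequence and smooth DG algebras]{One exact sequence, smooth DG algebras with two simple modules, and resolutions of singular curves}
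\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Differential graded algebras, global dimension, perfect modules, noncommutative resolutions}

\begin{document}

\begin{abstract}
Orlov attached an algebra with two simple modules to a family of $m$ pairs of subspaces satisfying a transversality condition. He proved that it has finite global dimension and that its graded versions are smooth DG algebras. We deduce this theorem from one four-term exact sequence, which is read off from the defining relations. The argument works over any field and gives the sharp bound $2m+1$ for the global dimension. We also give a short proof that some of these DG algebras resolve singular rational curves, by showing that such a curve is described by the same algebra with an inner differential.
\end{abstract}

\maketitle

\section*{Introduction}

A finite-dimensional differential graded (DG) algebra defines a proper derived noncommutative scheme, and the first question about this scheme is whether it is smooth. Quivers without oriented cycles always give smooth algebras. Once cycles are allowed, the answer depends on the relations, even if there are only two vertices. Green \cite{Gr} found algebras with two simple modules and arbitrarily large finite global dimension. Kirkman and Kuzmanovich \cite{KK} found such algebras of bounded Loewy length, and Orlov \cite{Or23} constructed families with nontrivial moduli.

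In \cite{Or24} Orlov introduced a class of algebras $R_{\fF}$ containing the examples of \cite{Gr} and \cite{KK}. They depend on a family $\fF$ of $m$ decompositions $C=V_i\oplus W_i$ of a vector space, with $V_i\cap W_j=0$ for $i\ge j$. Assigning degrees to the generators turns $R_{\fF}$ into a DG algebra $\dR_{\fF}(\chi)$. The main theorem of that paper \cite[Theorem 2.10]{Or24} says that $R_{\fF}$ has finite global dimension and that every $\dR_{\fF}(\chi)$ is smooth.

The proof given there, which is the only one we know in the literature, has four steps. One determines all multigraded components of $R_{\fF}$, shows that the algebra of a smaller family is projective over a Kronecker subalgebra, decomposes $R_{\fF}$ as a twisted tensor product, and applies the smoothness criterion \cite[Theorem 3.13]{Or23}. That criterion relies in turn on smooth realizations of finite-dimensional DG algebras \cite{Or20} and on the representability theorem of \cite{BV}.

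In this paper we prove the theorem without these steps, working inside the single algebra $R_{\fF}$. Let $P_1,P_2$ be its indecomposable projective modules, and let $M_i$ be the right ideal generated by the arrow attached to the $i$th decomposition. The relations give an exact sequence
\[
0\lto \bigoplus_{j>i} W_j\otimes M_j\lto (V_i\otimes P_1)\oplus\bigoplus_{j>i} W_i\otimes M_j\lto P_2\lto M_i\lto 0
\]
(see Proposition \ref{key}). Only indices $j>i$ occur on the left, so descending induction bounds the global dimension by $2m+1$ (see Theorem \ref{main}). Smoothness then follows for all gradings at once from a standard elementary lemma, whose proof we include. The whole argument consists of Section \ref{graded} and Section \ref{two}.

Following syzygies through the ideals generated by arrows is a classical way to treat examples of this kind (cf. \cite{Gr,KK,Or23}). The case $i=m$ of our sequence is close to \cite[Lemma 2.6]{Or24} and to a step in the proof of \cite[Theorem 2.8]{Or24}, where it comes from the description of the graded components. What we add is the sequence for all $i$, and the observation that no such description is needed. The twisted tensor product decomposition becomes a consequence (see Corollary \ref{twisted}).

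In the last section we simplify the main application of the theorem. By \cite[Theorems 5.5 and 5.11]{Or24}, certain $\dR_{\fF}(\chi_0)$ are noncommutative resolutions of singular rational curves $Y$. This is proved there through an auxiliary category with a full exceptional collection and the gluing construction of Kuznetsov and Lunts \cite{KL}. For earlier resolutions of nodal curves see \cite{BD}, and for a two-vertex model in the case of one node see \cite[Example 4.5.2]{LP}. We show directly that $\prf Y$ is the category of perfect modules over $R_{\fF}$ with an inner differential $[x,-]$, and that this category embeds in $\prf\dR_{\fF}(\chi_0)$ (see Theorem \ref{resolution}). We do not compare our embedding with Orlov's functor, and we do not reprove his further results on exceptional collections and on dimensions of categories \cite[Theorems 4.6 and 5.13]{Or24}.

\section{Preliminaries}

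\subsection{DG algebras and perfect modules}

We work over a field $\kk$, and unadorned tensor products are taken over $\kk$. Modules are right modules unless stated otherwise. Our reference for DG algebras is \cite{Ke}. For a DG algebra $\dR$, the category $\prf\dR$ of {\sf perfect modules} is the smallest triangulated subcategory of the derived category that contains $\dR$ and is closed under direct summands.

\begin{definition}
A DG algebra $\dR$ is {\sf smooth} if the diagonal bimodule $\dR$ belongs to $\prf(\dR^{\circ}\otimes\dR)$.
\end{definition}

\subsection{Graded algebras of finite global dimension}\label{graded}

By a {\sf graded quiver algebra} we mean an algebra $R=\kk Q/I$, where $Q$ is a finite quiver whose arrows have integer degrees, and $I$ is a homogeneous ideal that lies in the span of the paths of length at least $2$ and contains all sufficiently long paths. We write $e_p$ for the idempotent of a vertex $p$, and $\dR$ for $R$ regarded as a DG algebra with zero differential. The radical $J$ of $R$ is generated by the arrows. Global dimension refers to the ungraded algebra, and it equals the largest projective dimension of a simple module.

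The next lemma is well known (cf. \cite[Section 3]{Lu} for the ungraded case).

\begin{lemma}\label{diagonal}
Let $R$ be a graded quiver algebra of finite global dimension. Then there is an exact sequence of graded bimodules
\begin{equation}\label{bimod}
0\lto B_l\lto\cdots\lto B_0\lto R\lto 0,\qquad B_t=\bigoplus_{p,q}Re_p\otimes U^t_{pq}\otimes e_qR,
\end{equation}
where the $U^t_{pq}$ are finite-dimensional graded vector spaces. In particular, $\dR$ is smooth.
\end{lemma}

\begin{proof}
By the duality $\Hom_{\kk}(-,\kk)$, the left global dimension of $R$ is also finite. A simple bimodule is killed by $J$ on both sides, so it is the tensor product of a one-dimensional left module and a one-dimensional right module. The tensor product of their finite projective resolutions is a finite projective resolution of this bimodule. The bimodule $R$ has finite length, and hence its minimal projective resolution is finite.

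This resolution can be chosen in the form (\ref{bimod}). Indeed, a projective cover of a finite-dimensional graded bimodule $N$ is obtained by lifting homogeneous bases of the spaces $e_p(N/(JN+NJ))e_q$, and its kernel is again graded.

With zero differentials, the $B_t$ are direct summands of finitely generated free DG bimodules. The sequence (\ref{bimod}) breaks into short exact sequences, which give exact triangles in the derived category. Thus the bimodule $\dR$ is perfect.
\end{proof}

\section{Algebras with two simple modules and their smoothness}\label{two}

\subsection{The algebras and their projective modules}

Consider the quiver with vertices $1,2$, with $n$ arrows from $1$ to $2$, and with arrows $b_1,\dots,b_m$ from $2$ to $1$. Let $T$ be its path algebra and let $C$ be the span of the first $n$ arrows. Paths are composed from right to left, so that $C\subseteq e_2Te_1$ and $b_i\in e_1Te_2$.

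Let $\fF=\{V_1,W_1;\dots;V_m,W_m\}$ be a family of subspaces of $C$ with $\dim V_i+\dim W_i=n$ for all $i$ and
\begin{equation}\tag{G}
V_i\cap W_j=0\quad\text{whenever}\quad i\ge j.
\end{equation}
In particular, $C=V_i\oplus W_i$. These are exactly the families of \cite{Or24}, because the inequalities $\dim V_1\ge\dots\ge\dim V_m$ required there follow from (G).

\begin{definition}[\cite{Or24}]
The algebra $R_{\fF}$ is the quotient of $T$ by the ideal $I$ generated by the subspaces
\begin{equation}\label{rel}
b_iCb_j\quad(i\le j),\qquad b_iV_i,\qquad W_ib_i.
\end{equation}
Let $\varepsilon_0,\dots,\varepsilon_m$ be the standard basis of $\ZZ^{m+1}$. For a homomorphism $\chi:\ZZ^{m+1}\to\ZZ$, the DG algebra $\dR_{\fF}(\chi)$ is $R_{\fF}$ with $\deg C=\chi(\varepsilon_0)$, $\deg b_i=\chi(\varepsilon_i)$ and zero differential.
\end{definition}

If a path is nonzero in $R_{\fF}$, then the indices of its arrows $b_i$ strictly decrease from left to right, so its length is at most $2m+1$. Therefore $R_{\fF}$ is a graded quiver algebra for every $\chi$. Put
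\[
R=R_{\fF},\qquad P_1=e_1R,\qquad P_2=e_2R,\qquad M_i=b_iR\subseteq P_1\quad(1\le i\le m).
\]
The simple modules are $S_1=P_1/\rad P_1$ and $S_2=P_2/\rad P_2$. The following lemma restates the relations and does not use (G).

\begin{lemma}\label{radical}\leavevmode
\begin{itemize}
\item[(a)] We have $\rad P_1=M_1\oplus\dots\oplus M_m$. The surjection $P_2\to M_i$, $r\mapsto b_ir$, has kernel $V_iP_1+\sum_{j\ge i}CM_j$.
\item[(b)] The multiplication $\mu:C\otimes P_1\to P_2$ has image $\rad P_2$ and kernel $\bigoplus_{j=1}^m W_j\otimes M_j$.
\end{itemize}
\end{lemma}

\begin{proof}
Splitting off the leftmost arrow of a path gives
\[
e_1T=\kk e_1\oplus\bigoplus_i\, b_i\otimes e_2T,\qquad e_2T=\kk e_2\oplus (C\otimes e_1T).
\]
The ideal $I$ is spanned by the products $u\rho u'$, where $u,u'$ are paths and $\rho$ lies in one of the spaces (\ref{rel}). Separating the products in which $u$ has positive length from those in which $u$ has length zero, we get
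\[
e_1I=\bigoplus_i\, b_i\otimes\Bigl(e_2I+V_iT+\sum_{j\ge i}Cb_jT\Bigr),\qquad
e_2I=C\otimes e_1I+\sum_j W_j\otimes b_jT.
\]
Passing to the quotients gives (a) and (b). The sum in (b) is direct by (a).
\end{proof}

\subsection{The exact sequence and the main theorem}

To treat $S_2$ together with the modules $M_i$, we set $M_0=S_2$, $V_0=C$ and $W_0=0$.

\begin{proposition}\label{key}
For each $i=0,\dots,m$ there is an exact sequence of $R$-modules
\begin{equation}\label{four}
0\lto \bigoplus_{j>i} W_j\otimes M_j\lto (V_i\otimes P_1)\oplus\bigoplus_{j>i} W_i\otimes M_j\stackrel{\mu}{\lto} P_2\lto M_i\lto 0.
\end{equation}
\end{proposition}

\begin{proof}
For $i=0$ this is Lemma \ref{radical}(b). Let $i\ge1$, and let $X$ be the source of $\mu$ in (\ref{four}). Since $C=V_i\oplus W_i$, it is a submodule of $C\otimes P_1$. By Lemma \ref{radical}(a), it decomposes as a vector space into
\[
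X=(V_i\otimes e_1)\oplus\bigoplus_{1\le j\le i}V_i\otimes M_j\oplus\bigoplus_{j>i}C\otimes M_j.
\]
The relation $W_ib_i=0$ gives $V_iM_i=CM_i$. Hence $\mu(X)=V_iP_1+\sum_{j\ge i}CM_j$, which is the kernel of $P_2\to M_i$. By Lemma \ref{radical}(b),
\[
X\cap\Ker\mu=\bigoplus_{1\le j\le i}(V_i\cap W_j)\otimes M_j\oplus\bigoplus_{j>i}W_j\otimes M_j,
\]
and the first sum vanishes by (G).
\end{proof}

\begin{theorem}\label{main}
Let $\kk$ be any field and let $\fF$ be a family satisfying {\rm (G)}. Then the global dimension of $R_{\fF}$ is at most $2m+1$, and the DG algebra $\dR_{\fF}(\chi)$ is smooth for every $\chi$.
\end{theorem}

\begin{proof}
For $i=m$ the sums in (\ref{four}) are empty, so $\pd M_m\le1$. For $i<m$ the sequence gives $\pd M_i\le 2+\max_{j>i}\pd M_j$. By descending induction,
\[
\pd M_i\le 2(m-i)+1\qquad(0\le i\le m).
\]
Thus $\pd S_2\le 2m+1$. Since $\rad P_1=M_1\oplus\dots\oplus M_m$, we also have $\pd S_1\le 2m$. This proves the bound, and smoothness follows from Lemma \ref{diagonal}.
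\end{proof}

\section{Known examples and the twisted tensor product}

\subsection{Green's algebras}

Let $C$ have a basis $c_1,\dots,c_{m+1}$, and take $W_i=\langle c_1,\dots,c_i\rangle$ and $V_i=\langle c_{i+1},\dots,c_{m+1}\rangle$. As noted in \cite[Section 3.1]{Or24}, the algebra $R_{\fF}$ is then Green's algebra $G_{2m+1}$, whose global dimension is $2m+1$ by \cite{Gr}. So the bound in Theorem \ref{main} is attained for every $m$.

\subsection{The twisted tensor product decomposition}

The decomposition \cite[Theorem 2.8]{Or24} is not used in this paper, but it can be recovered from the case $i=m$ of (\ref{four}). Let $m\ge1$, and let $R'$ be the algebra of the family with the last pair removed. Both the inclusion of quivers and the substitution $b_m=0$ respect the relations, so $R=R'\oplus Rb_mR$. By (\ref{rel}), the left ideal $N=Rb_m$ equals $\kk b_m\oplus V_mb_m$. Consider the subalgebras
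\[
K(V_m)=\kk e_1\oplus\kk e_2\oplus V_m\subseteq R',\qquad A=K(V_m)\oplus N\subseteq R.
\]

\begin{corollary}\label{twisted}
The multiplication $A\otimes_{K(V_m)}R'\to R$ is bijective, and the ideal of $R'$ generated by $W_m,b_1,\dots,b_{m-1}$ annihilates $N$ from the left. In the terminology of \cite{Or24}, this says that $R\cong A\otimes^{\mathbf v}_{K(V_m)}R'$.
\end{corollary}

\begin{proof}
Since $Ne_1=NV_m=0$, the source of the map is $R'\oplus\bigl(N\otimes (e_2R'/V_mR')\bigr)$. The target is $R'\oplus M_m\oplus V_mM_m$. The exact sequence $0\to V_m\otimes P_1\to P_2\to M_m\to0$ gives
\[
M_m\cong P_2/V_mP_1\cong e_2R'/V_mR',\qquad V_mM_m\cong V_m\otimes M_m,
\]
and the first claim follows. The second holds because $N$ is a left ideal annihilated by $W_m$ and by all $b_i$.
\end{proof}

\section{Inner differentials and resolutions of singular curves}

We use twice the following standard d\'evissage (see \cite[Section 4.2]{Ke}). Let $\mathscr A$ be a DG algebra, and let $\Phi$ be an exact functor from $\prf\mathscr A$ to a triangulated category. If $\Phi$ is bijective on $\Hom(\mathscr A,\mathscr A[t])=H^t(\mathscr A)$ for all $t$, then it is an equivalence onto the thick subcategory generated by $\Phi(\mathscr A)$.

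\subsection{Two consequences of the bimodule resolution}

In this subsection $R$ is any graded quiver algebra of finite global dimension. For $x\in R^1$ with $x^2=0$, let $\dR^x$ be the algebra $R$ with the {\sf inner differential}
\[
d(r)=xr-(-1)^{\deg r}rx.
\]
This is the usual twist by a Maurer--Cartan element, as in the theory of twisted complexes \cite{BK}. For related uses of finite global dimension, see \cite[Section 3.6]{Po}.

\begin{proposition}\label{inner}
There is a fully faithful functor $\prf\dR^x\hookrightarrow\prf\dR$ given by a DG bimodule.
\end{proposition}

\begin{proof}
Equip every term of (\ref{bimod}) with the differential given by left multiplication by $x$. We get an exact sequence of right DG $\dR$-modules, whose last term we denote by $\mP$. Each $B_t$ is now a sum of tensor products of finite-dimensional complexes of vector spaces with the modules $e_qR$. Hence it is homotopy equivalent to a finite sum of shifts of these modules.

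All terms of (\ref{bimod}) are projective graded right $R$-modules. So the short exact sequences into which it breaks are split as sequences of graded modules, and they give exact triangles already in the homotopy category. Therefore $\mP$ lies in the triangulated subcategory of the homotopy category generated by the $e_qR$. In particular, $\mP$ is perfect, and morphisms from $\mP$ are the same in the homotopy category and in the derived category.

Left multiplication identifies $\dR^x$ with the DG algebra of endomorphisms of $\mP$. By d\'evissage, the functor $-\otimes^{\mathbf L}_{\dR^x}\mP$ is fully faithful on $\prf\dR^x$.
\end{proof}

\begin{remark}
The hypothesis on the global dimension is needed. For $R=\kk[x]/(x^2)$ with $\deg x=1$, the module $\mP$ is acyclic, while $\dR^x=\dR$.
\end{remark}

The next statement is a special case of a theorem of Goodbody \cite{Go}. Here it follows at once from (\ref{bimod}).

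\begin{proposition}\label{ktheory}
The inclusion of $S=\bigoplus_p\kk e_p$ in $\dR$ induces an isomorphism $K_*(S)\cong K_*(\prf\dR)$.
\end{proposition}

\begin{proof}
The map is injective because the composition $S\to\dR\to R/J=S$ is the identity. By additivity, (\ref{bimod}) expresses the identity of $K_*(\prf\dR)$ as an integral combination of the maps induced by the functors $M\mapsto Me_p\otimes e_qR$. These functors factor through $\prf S\to\prf\dR$, so the map is also surjective.
\end{proof}

\subsection{Singular rational curves}

From now on $\kk$ is infinite, as in \cite{Or24}. Let $\fF$ be a family satisfying (G) in which $\dim C=2$ and all $V_i,W_i$ are lines. We give $R=R_{\fF}$ the grading $\chi_0$ with $\deg C=0$ and $\deg b_i=1$, so that $\dR=\dR_{\fF}(\chi_0)$.

Identify $C$ with $H^0(\PP^1,\cO(1))$, and let $v_i,w_i\in\PP^1$ be the points where $V_i$ and $W_i$ vanish. Let $Y$ be the integral projective curve obtained by gluing $v_i$ to $w_i$ for every $i$. Denote by $\nu:\PP^1\to Y$ the gluing map, and put $s_i=\nu(v_i)=\nu(w_i)$. The points $s_i$ need not be distinct. By construction, $\cO_Y$ is the kernel of
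\[
\lambda:\nu_*\cO_{\PP^1}\lto\bigoplus_{i=1}^m\cO_{s_i},\qquad f\mapsto\bigl(f(v_i)-f(w_i)\bigr)_i.
\]

\begin{definition}[\cite{Or24}]
The family $\fF$ is {\sf modest} if the graph on the set $\{v_1,w_1,\dots,v_m,w_m\}$, with one edge joining $v_i$ to $w_i$ for each $i$, is a forest.
\end{definition}

This holds, for example, when the $2m$ points are distinct, and then $Y$ is nodal. Assume that $\fF$ is modest. On a forest, any prescribed differences along the edges come from a function on the vertices. Hence $\lambda$ is surjective.

Choose a smooth $\kk$-point $y\in Y$, and put
\[
E=\cO_Y(-y)\oplus\cO_Y,\qquad F=\nu^*E\cong\cO(-1)\oplus\cO.
\]
The fibres $F|_{v_i}$ and $F|_{w_i}$ are both identified with $E|_{s_i}$. Let $g_i:F|_{v_i}\to F|_{w_i}$ be the resulting isomorphism. Tensoring $\lambda$ with $E$, we see that $E$ is quasi-isomorphic to the complex
\begin{equation}\label{complex}
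E^\bullet=\Bigl[\,\nu_*F\stackrel{\partial}{\lto}\bigoplus_i F|_{w_i}\Bigr],\qquad \partial f=\bigl(g_if(v_i)-f(w_i)\bigr)_i,
\end{equation}
placed in degrees $0$ and $1$. Here the $i$th summand is a skyscraper sheaf at $s_i$.

\begin{lemma}\label{fibres}
We have $R=R^0\oplus R^1$, where $R^0\cong\End(F)$ as an algebra and $R^1\cong\bigoplus_i\Hom(F|_{v_i},F|_{w_i})$ as an $R^0$-bimodule.
\end{lemma}

\begin{proof}
For $i>j$, condition (G) gives $C=V_i+W_j$. Thus $b_iCb_j=0$ for all $i,j$, and $R$ vanishes in degrees at least $2$. The algebra $R^0=\kk e_1\oplus\kk e_2\oplus C$ is $\End(\cO(-1)\oplus\cO)$. The relations of degree $1$ are $W_ib_i$ and $b_iV_i$, so
\[
R^1=\bigoplus_i\,(R^0e_1/W_i)\otimes(e_2R^0/V_i).
\]
Evaluation at $w_i$ maps $R^0e_1=\Hom(\cO(-1),F)$ onto $F(1)|_{w_i}\cong F|_{w_i}$ with kernel $W_i$. Evaluation at $v_i$ maps $e_2R^0=\Hom(F,\cO)$ onto $(F|_{v_i})^\vee$ with kernel $V_i$. These maps are left and right $R^0$-linear, respectively, and the lemma follows.
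\end{proof}

The gluing isomorphisms therefore define an element $x=(g_1,\dots,g_m)\in R^1$ with $x^2=0$.

\begin{proposition}\label{curve}
There is an equivalence $\prf\dR^x\cong\prf Y$.
\end{proposition}

\begin{proof}
An element $a\in R^0=\End(F)$ acts on both terms of (\ref{complex}). Let $h=(h_i)\in R^1$ act by the degree one map $f\mapsto(h_if(v_i))_i$. By Lemma \ref{fibres}, this is an $\cO_Y$-linear left action of the graded algebra $R$. Moreover,
\[
\partial(af)-a\,\partial f=\bigl((g_ia(v_i)-a(w_i)g_i)f(v_i)\bigr)_i=(xa-ax)f.
\]
The Leibniz rule for $h\in R^1$ holds for degree reasons. We obtain a morphism of DG algebras $\dR^x\to\Hom^\bullet_Y(E^\bullet,E^\bullet)$.

Compose it with restriction along $E\to E^\bullet$. The resulting map $\dR^x\to\Hom^\bullet_Y(E,E^\bullet)$ is an isomorphism of complexes, because in degrees $0$ and $1$ it is given by the adjunctions
\[
\End(F)\cong\Hom_Y(E,\nu_*F),\qquad \Hom(E|_{s_i},F|_{w_i})\cong\Hom_Y(E,F|_{w_i}).
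\]
The complex $\Hom^\bullet_Y(E,E^\bullet)$ computes $\Ext^*_Y(E,E)$. Indeed, the vector bundle $E$ has no higher Ext groups to skyscraper sheaves, and $\Ext^t_Y(E,\nu_*F)=H^t(\PP^1,F^\vee\otimes F)=0$ for $t>0$. By d\'evissage, the functor $-\otimes^{\mathbf L}_{\dR^x}E^\bullet$ identifies $\prf\dR^x$ with the thick subcategory of $\prf Y$ generated by $E$.

This subcategory contains the cone $\cO_y$ of $\cO_Y(-y)\to\cO_Y$. Hence it contains all powers $\cO_Y(ry)$, $r\in\ZZ$, of the ample line bundle $\cO_Y(y)$. On a projective scheme, the powers of an ample line bundle generate the category of perfect complexes as a thick subcategory \cite[Theorem 4]{Or09}. So the subcategory is all of $\prf Y$.
\end{proof}

\begin{theorem}\label{resolution}
Let $\fF$ be a modest family. Then $\dR_{\fF}(\chi_0)$ is a noncommutative smooth resolution of $Y$, that is, it is smooth and there is a fully faithful functor
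\[
\prf Y\hookrightarrow\prf\dR_{\fF}(\chi_0).
\]
Moreover, $K_*(\prf\dR_{\fF}(\chi_0))\cong K_*(\kk)\oplus K_*(\kk)$, so the resolution is minimal in the sense of \cite{Or24}.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, the algebra $R_{\fF}$ has finite global dimension and $\dR_{\fF}(\chi_0)$ is smooth. Now apply Propositions \ref{curve}, \ref{inner} and \ref{ktheory}.
\end{proof}

\begin{conclusion}
The singular curve and its resolution are described by one graded algebra. The zero differential gives the resolution, and the commutator with the gluing isomorphisms gives the curve. Both the smoothness of the resolution and the embedding of $\prf Y$ in it come from the exact sequence (\ref{four}).
\end{conclusion}

\end{document}
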